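\documentclass[leqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\w}{\wedge}

\begin{document}
\title[Arithmeticity in LCK geometry]
{An arithmeticity theorem in locally conformally K\"{a}hler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

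\begin{abstract}
Consider a compact locally conformally K\"{a}hler manifold such that the continuous
plurisubharmonic functions on its K\"{a}hler covering have no Monge-Amp\`{e}re mass
and have compact common level sets. We prove that the periods of the Lee form
are logarithms of algebraic numbers, and that the covering determines the Lee class.
No homogeneity, foliation or topological condition is assumed,
and the dimension and the rank are arbitrary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

A compact locally conformally K\"{a}hler (LCK, for short) manifold is the quotient of
a K\"{a}hler manifold by a group of homotheties.
For Hopf manifolds, the ratios of these homotheties can be varied freely.
For Oeljeklaus-Toma (OT, for short) manifolds \cite{OT05} they cannot be varied at all,
and they are algebraic numbers.

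Kanda \cite{Kan25} asked why number theory should enter LCK geometry in this way.
His answer concerns a class of solvmanifolds, for which he
recovers a number field from the action of a lattice on the nilradical.
A general LCK manifold has no such lattice, and the question remains:
\emph{can complex geometry alone force the ratios to be algebraic?}

We show that it can. The responsible feature of OT manifolds is that the
plurisubharmonic (psh, for short) functions on their K\"{a}hler coverings
are degenerate, and yet numerous enough to cut out compact sets.
These two properties imply that the ratios are rigid and algebraic.

\subsection{Background}

\subsubsection{Locally conformally K\"{a}hler geometry}

Manifolds are connected and have complex dimension $n\ge2$.
A Hermitian form $\omega_M$ on a compact complex manifold $M$ is LCK if
$d\omega_M=\theta\w\omega_M$ for a closed $1$-form $\theta$.
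The class $[\theta]\in H^1(M,\R)$ is its \emph{Lee class},
and the metric is \emph{strict} if $[\theta]\ne0$. A general reference is \cite{OV24}.

By a \emph{K\"{a}hler covering} we mean a Galois covering $X\to M$ with
deck group $\Gamma\simeq\Z^r$ on which $\theta=d\varphi$ is exact.
The form $\omega=e^{-\varphi}\omega_M$ on $X$ is K\"{a}hler, and it is
\emph{automorphic with character} $\chi$:
\[
\gamma^*\omega=\chi(\gamma)\,\omega,\qquad
\chi(\gamma)=\exp\Big(-\int_\gamma\theta\Big)\qquad(\gamma\in\Gamma).
\]
The rank of the group $\chi(\Gamma)\subset\R_{>0}$ is the \emph{rank} of the metric.
A \emph{taming form} is a closed real $2$-form whose $(1,1)$-part is positive definite.
Automorphic taming forms on $X$ correspond to locally conformally symplectic
structures on $M$ which tame the complex structure.

\subsubsection{Lee classes}

The Lee classes of a Vaisman manifold fill an open half-space \cite{Tsu94},
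and the same holds for LCK manifolds with potential \cite{OV21}.
On a surface with $b_1=1$, Apostolov and Dloussky \cite{AD18} proved that the Lee classes
of taming structures form an open set or a point, and that a point occurs only for
Inoue-Bombieri surfaces and their blow-ups.
Uniqueness of the Lee class was proved for Inoue-Bombieri surfaces also in \cite{Oti18},
and for OT manifolds in \cite{IO19}.
These uniqueness results depend on the theory of surfaces or on explicit models.

\subsubsection{Plurisubharmonic functions}

Automorphic pluriharmonic and psh functions on coverings of class VII surfaces
were used by Brunella \cite{Bru13} to recognize Inoue surfaces,
and in \cite{AD22} to bound the set of Lee classes.
In every dimension, Pan, Sheng and You \cite{PSY26} recently proved that the weight
bundle of a compact LCK manifold is pseudoeffective. In other words, $X$ always carries
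a psh function $u$, possibly singular, with $\gamma^*u=u+\log\chi(\gamma)$.

We use psh functions through the following notion.
The \emph{proper locus} of a complex manifold $X$ consists of the points $x$ for which
there is a continuous map $u\colon X\to\R^m$ with psh components such that
the connected component of $x$ in the fiber $u^{-1}(u(x))$ is compact.
No equivariance is required of $u$.
The proper locus is open and invariant under automorphisms.
It is all of $X$ for the K\"{a}hler coverings of LCK manifolds with potential,
and for the standard K\"{a}hler coverings of OT manifolds.

\subsection{Results}

\begin{theorem}[see Theorem \ref{Thm:arith}]\label{Thm:Main}
Let $M$ be a compact strict LCK manifold, and let $X$ be a K\"{a}hler covering with deck
group $\Gamma$ and character $\chi$. Assume that the proper locus of $X$ is non-empty and
connected. Then at least one of the following holds.
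\begin{itemize}
\item[(i)] There is a continuous psh function $u$ on $X$ with $(dd^cu)^n\neq0$.
\item[(ii)] The number $\chi(\gamma)$ is algebraic for every $\gamma\in\Gamma$, and
every automorphic taming form on $X$ has character $\chi$.
\end{itemize}
In case {\rm(ii)}, if $H_1(X,\Z)$ and $H_2(X,\Z)$ are finitely generated,
then $\chi(\Gamma)$ is a group of units in a number field.
\end{theorem}

LCK manifolds with potential satisfy (i), and LCK OT manifolds satisfy (ii).
If $X$ is the maximal free abelian covering, then (ii) says in particular that $M$
has exactly one Lee class.

There is also a version whose hypotheses concern only differential forms on $M$.
For a $1$-form $\alpha$ we write $\alpha^c=-\alpha\circ J$, so that $(du)^c=d^cu$.

\begin{theorem}[= Corollary \ref{Cor:semipositive}]\label{Thm:Main2}
Let $M$ be a compact complex manifold. Let $\alpha_1,\dots,\alpha_r$ be closed real
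$1$-forms whose classes are a basis of a rational subspace $V\subset H^1(M,\R)$.
Assume that
\[
d\alpha_i^c\ge0\quad(1\le i\le r),\qquad
\int_M\Big(\sum_{i=1}^r(d\alpha_i^c+\alpha_i\w\alpha_i^c)\Big)^n=0 .
\]
Then $V$ contains at most one Lee class of an LCK metric,
and its periods are logarithms of algebraic numbers.
\end{theorem}

The forms $d\alpha_i^c$ need not have constant rank.
The theorem applies, for instance, to every compact LCK manifold whose Lee class is
pulled back from an OT manifold by a holomorphic map (Corollary \ref{Cor:OT}).

Both theorems follow from a rigidity theorem for a single automorphism of a
non-compact K\"{a}hler manifold.

\begin{theorem}[see Theorem \ref{Thm:ratio}]\label{Thm:Main3}
Let $X$ be a complex manifold on which $(dd^cu)^n=0$ for every continuous psh function
$u$. Let $\gamma$ be an automorphism of $X$ preserving a connected component of the proper
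locus. If $\gamma^*\omega=\lambda\omega$ for a K\"{a}hler form $\omega$ and
$\gamma^*\omega'=\lambda'\omega'$ for a taming form $\omega'$, with constants
$\lambda,\lambda'>0$, then $\lambda=\lambda'$.
\end{theorem}

These results stop short of an unconditional dichotomy.
We do not know whether the hypothesis on the proper locus in Theorem \ref{Thm:Main}
can be removed. In rank one it holds for the minimal K\"{a}hler covering whenever
the function of \cite{PSY26} can be chosen continuous.
We also do not classify the manifolds in case (ii).

\subsection{Strategy of the proof}

On the covering of an OT manifold, psh functions are constant along the relatively
compact leaves of a foliation. All leaves define the same homology class up to scale,
so the average of $\omega'/\omega$ over a leaf does not depend on the leaf.
This is incompatible with $\lambda\ne\lambda'$.
In our setting there need be no leaves, since the psh functions are only continuous
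and their complex Hessians may vanish on open sets.

We replace the foliation by a K\"{a}hler form $\kappa$ of very small volume,
built from psh functions.
We look for a function $h$, at bounded distance from the logarithm of the size of
$\omega'$ relative to $\omega$, for which the energy
\[
D_j(h)=\int\rho\,dh\w d^ch\w\kappa^j\w\omega^{n-1-j}
\]
is small. Here $\rho$ is a cut-off function.
For $j=n-1$ such a function exists because $\kappa$ has small volume.
For $j=0$ it is almost constant, which gives $\lambda=\lambda'$.

The main point is the passage from $j+1$ to $j$.
We minimize $D_j+tD_{j+1}$ plus a penalty term, and apply the Hodge-Riemann relations to
the exact form $d(\rho\,d^ch)$. This gives a differential inequality for the minimum
as a function of $t$, which makes $D_j$ small for some $t$.

The use of the Hodge-Riemann relations is modelled on the proof that harmonic functions
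of finite energy on complete K\"{a}hler manifolds are pluriharmonic \cite{Gro91,NR95}.
Eigenclasses of automorphisms of compact K\"{a}hler manifolds were compared by means
of these relations in \cite{DS04}.

Finally, any automorphic taming form can be approximated by ones with algebraic
characters. Hence a rigid character is algebraic.

\subsection{Organization of this paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects facts on $2$-forms, psh functions and the proper locus.
\item Section \ref{sec:compare} contains the main estimate.
\item Section \ref{sec:ratio} deduces Theorem \ref{Thm:Main3} from it.
\item Section \ref{sec:arith} gives the proofs of Theorems \ref{Thm:Main} and \ref{Thm:Main2}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We put $d^c=\sqrt{-1}(\bar\partial-\partial)$, so that
$du\w d^cu=2\sqrt{-1}\,\partial u\w\bar\partial u\ge0$.
A real $2$-form is written $\beta=\beta^++\beta^-$, where $\beta^+$ has type $(1,1)$
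and $\beta^-$ has type $(2,0)+(0,2)$.

\subsection{The Hodge-Riemann relations}

Let $\Xi$ be a product of $n-2$ positive definite $(1,1)$-forms on $\C^n$.
For real $2$-forms put $Q(x,y)=x\w y\w\Xi$, regarded as a number by means of a
positive volume form. Then $Q(x^+,y^-)=0$, and $Q(x,y)\ge0$ for semipositive
$(1,1)$-forms $x,y$.

\begin{lemma}\label{Lem:HR}
Let $0<\omega\le g$ be $(1,1)$-forms.
\begin{itemize}
\item[(i)] If $y$ is a real $(1,1)$-form with $Q(y,g)=0$, then $Q(y,y)\le0$.
Moreover, for $0\le x\le B\omega$,
\[
Q(x,y)^2\le-B^2\,Q(y,y)\,Q(\omega,g).
\]
\item[(ii)] We have $0\le Q(x^-,x^-)\le c_n|x|_\omega^2\,Q(\omega,\omega)$
for every real $2$-form $x$, where $c_n$ depends only on $n$.
\item[(iii)] If $x=du\w d^cv$, then $Q(x^-,x^-)=\frac12Q(du\w d^cu,\,dv\w d^cv)$.
\end{itemize}
\end{lemma}

\begin{proof}
Alexandrov's inequality for mixed discriminants \cite{Ale38} states that
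$Q(y,g)^2\ge Q(y,y)Q(g,g)$ for every real $(1,1)$-form $y$.
So $-Q$ is positive semidefinite on the $(1,1)$-forms orthogonal to $g$.
The projection $x_0$ of $x$ to this space satisfies
\[
-Q(x_0,x_0)=\frac{Q(x,g)^2}{Q(g,g)}-Q(x,x)\le B^2Q(\omega,g).
\]
The Cauchy-Schwarz inequality gives (i).

The Hermitian form $\sigma\w\bar\sigma\w\Xi$ on $(2,0)$-forms is positive semidefinite.
Expanding $\sigma$ in an $\omega$-orthonormal coframe and applying the Cauchy-Schwarz
inequality gives (ii). For (iii), note that the $(2,0)$-part of $x$ is
$-\sqrt{-1}\,\partial u\w\partial v$.
\end{proof}

\subsection{Plurisubharmonic functions and the proper locus}

We use two standard facts on a K\"{a}hler manifold $(X,\omega)$.

\begin{itemize}
\item[(F1)] On a relatively compact open set, a continuous psh function is a uniform limit of
smooth functions $u^\nu$ with $dd^cu^\nu\ge-\omega/\nu$.
This follows from \cite[Theorem 2]{BK07} and Dini's theorem.
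\item[(F2)] Wedge products of the currents $dd^cu_k$ of continuous psh functions are
weakly continuous under locally uniform convergence of the $u_k$ \cite{BT76}.
In particular, their masses on a compact set stay bounded along a convergent sequence.
\end{itemize}

It is convenient to allow a restricted supply of psh functions.

\begin{definition}
Let $\cP$ be a set of continuous psh functions on $X$.
The \emph{proper locus} $X_\cP$ is the set of points $x$ for which there is
$u=(u_1,\dots,u_m)$ with $u_k\in\cP$ such that the connected component of $x$ in
$u^{-1}(u(x))$ is compact. We call $\cP$ \emph{degenerate} if
\[
\big(dd^c(e^{u_1}+\dots+e^{u_m})\big)^n=0\qquad\text{for all }m\ge1
\text{ and }u_1,\dots,u_m\in\cP .
\]
\end{definition}

Theorems \ref{Thm:Main} and \ref{Thm:Main3} concern the set of all continuous psh functions.

A \emph{bump} is a function which equals $F\circ u$ on a relatively compact open set
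$U$ and vanishes outside $U$. Here $u=(u_1,\dots,u_m)$ has components in $\cP$, and
$F\ge0$ is a smooth function on $\R^m$ which vanishes near $u(\partial U)$.
A bump is continuous and has compact support.

\begin{lemma}\label{Lem:bump}
A point belongs to $X_\cP$ if and only if some bump is positive at it.
In particular, $X_\cP$ is open.
\end{lemma}

\begin{proof}
A compact connected component of a locally compact Hausdorff space is contained in a compact
open subset. So for $x\in X_\cP$ there are $u$ and a relatively compact open set $U\ni x$ with
$u(x)\notin u(\partial U)$. We can then choose $F$ with $F(u(x))>0$.
Conversely, if a bump is positive at $x$, then the fiber of $u$ through $x$ does not meet
$\partial U$. Hence its component through $x$ is compact.
\end{proof}

\begin{example}
Suppose that $X$ has a smooth strictly psh function $u$.
If $v$ is smooth with compact support and $v(x)\neq0$, then $u+\epsilon v$ is psh
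for small $\epsilon>0$, and the fiber of $(u,u+\epsilon v)$ through $x$ is compact.
So the proper locus is $X$.
On $\C^n\setminus\{0\}$, the map $z\mapsto2z$ multiplies the K\"{a}hler form
$dd^c|z|^{2t}$ by $4^t$ for every $t>0$.
Thus degeneracy is necessary in Theorem \ref{Thm:Main3}.
\end{example}

\begin{example}\label{Ex:OT}
An OT manifold of type $(s,t)$ has the $\Z^s$-covering
$X=(\Half^s\times\C^t)/\mathcal O_K$, where $\mathcal O_K$ is the ring of integers of a
number field. The psh functions $-\log\Im w_i$, where $w_i$ is the coordinate on the
$i$-th factor $\Half$, define a proper map $X\to\R^s$.
So the proper locus is $X$.
The image of each $\{w\}\times\C^t$ in $X$ is relatively compact.
By Liouville's theorem, a continuous psh function $u$ on $X$ depends only on $w$,
and therefore $(dd^cu)^n=0$.
\end{example}

\section{Comparison of a K\"{a}hler form and a taming form}\label{sec:compare}

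Let $\Omega$ be a relatively compact open set with smooth boundary in a complex manifold
of dimension $n\ge2$. We consider the following data, all smooth on $\overline\Omega$:
K\"{a}hler forms $\omega$ and $\kappa$, a taming form $\omega'$, a real function $f$,
and a function $0\le\rho\le1$ with compact support in $\Omega$.
We assume that, for some constants $K,A>0$,
\begin{gather}
e^{-K}\omega\le e^{-f}(\omega')^+\le e^K\omega,\qquad
|e^{-f}\omega'|_\omega\le A,\qquad\int_\Omega(\omega+\kappa)^n\le A,\label{H1}\\
d\rho\w d^c\rho\le\rho\,\kappa,\qquad df\w d^cf\le\kappa,\qquad
-\kappa\le dd^cf\le\kappa.\label{H2}
\end{gather}
For $0\le j\le n-1$ we put
\[
D_j(h)=\int_\Omega\rho\,dh\w d^ch\w\kappa^j\w\omega^{n-1-j}.
\]

\begin{proposition}\label{Prop:compare}
Put $R=(2^{n-1}-1)(K+5)$. For every $\epsilon>0$ there is $\eta>0$, depending only on
$n,K,A,\epsilon$, with the following property.
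If $\int_\Omega\kappa^n\le\eta$, then there is $h\in C^\infty(\overline\Omega)$ with
\[
|h-f|\le R,\qquad D_0(h)\le\epsilon .
\]
\end{proposition}

It will be essential that $R$ does not depend on $A$.
The proposition is obtained by iterating the next lemma.

\begin{lemma}\label{Lem:step}
Let $0\le j\le n-2$ and $0<\eta<1$. Let $h_0\in C^\infty(\overline\Omega)$ satisfy
$h_0=f$ on $\partial\Omega$, $|h_0-f|\le R_0$ and $D_{j+1}(h_0)\le\eta$.
Then there is $h\in C^\infty(\overline\Omega)$ with $h=f$ on $\partial\Omega$ and
\[
|h-f|\le2R_0+K+5,\qquad D_j(h)\le\frac{c}{\sqrt{\log(1/\eta)}},
\]
where $c$ depends only on $n,K,A,R_0$.
\end{lemma}

In the proof, $c$ denotes positive constants depending only on $n,K,A,R_0$.
We use the notation of Lemma \ref{Lem:HR} with the closed form
$\Xi=\kappa^j\w\omega^{n-2-j}$. All integrals are over $\Omega$.

\subsection{A penalized Dirichlet problem}

Put $R_1=R_0+K+1$. Fix a smooth even function $W$ on $\R$ with
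\[
W=0\ \text{ on }[-R_1,R_1],\qquad 0\le W''\le1,\qquad
W''(x)=1\ \text{ for }|x|\ge R_1+1 .
\]
By convexity, $0\le W(x)\le xW'(x)$. Put
\[
T=\frac1\eta\max\Big\{1,\ 2\int Q(dh_0\w d^ch_0,\omega)\Big\}.
\]
Let $\rho_\delta=\rho+\delta$, where $0<\delta\le1$ is so small that
\begin{equation}\label{Eq:h0}
\int\rho_\delta\,Q(dh_0\w d^ch_0,\kappa)\le2\eta .
\end{equation}
For $t>0$ put $g=\omega+t\kappa$, and minimize
\[
\int Q(e(h),g),\qquad\text{where}\quad
e(h)=\rho_\delta\,dh\w d^ch+2W(h-h_0)\,\kappa,
\]
over $h\in f+H^1_0(\Omega)$.
The functional is strictly convex and coercive, so it has a unique minimizer $h$.
Since $g\w\Xi$ is closed, its Euler-Lagrange equation is
\begin{equation}\label{Eq:EL}
Q\big(d(\rho_\delta\,d^ch),g\big)=W'(h-h_0)\,Q(\kappa,g).
\end{equation}
This is a uniformly elliptic semilinear equation with smooth Lipschitz nonlinearity,
so $h\in C^\infty(\overline\Omega)$. We write the minimum as
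\[
I(t)=a(t)+t\,b(t),\qquad a(t)=\int Q(e(h),\omega),\qquad b(t)=\int Q(e(h),\kappa).
\]
As an infimum of non-decreasing affine functions, $I$ is concave and non-decreasing,
and $I'(t)=b(t)$ wherever $I$ is differentiable.
Using $h_0$ as a competitor, we get
\begin{equation}\label{Eq:IT}
I(t)\le I(T)\le3\eta T\qquad(1\le t\le T).
\end{equation}

\begin{lemma}\label{Lem:max}
The minimizer satisfies $|h-f|\le2R_0+K+5$.
\end{lemma}

\begin{proof}
At an interior maximum of $h-f$ we have $dh=df$ and $dd^ch\le dd^cf$.
By \eqref{H2},
\[
\big(d(\rho_\delta\,d^ch)\big)^+\le
\rho_\delta\,dd^cf+\tfrac12(d\rho\w d^c\rho+df\w d^cf)\le3\kappa
\]
there. So \eqref{Eq:EL} gives $W'(h-h_0)\le3$, hence $h-h_0\le R_1+4$, and
$h-f\le R_0+R_1+4$ at that point. On $\partial\Omega$ we have $h=f$.
The lower bound is proved in the same way.
\end{proof}

\subsection{The main inequality}

\begin{lemma}\label{Lem:key}
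If $\delta$ is sufficiently small, then
\[
a(t)\le c\sqrt{t\,(b(t)+\eta)}\qquad\text{for all }1\le t\le T.
\]
\end{lemma}

\begin{proof}
We write $o(1)$ for a quantity which tends to $0$ as $\delta\to0$, uniformly in
$t\in[1,T]$, with all other data fixed.
By \eqref{Eq:IT}, $\delta\|dh\|_{L^2}^2$ is bounded. Hence
\begin{equation}\label{Eq:small}
\delta\,\|dh\|_{L^2}=o(1).
\end{equation}
Fix $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$ and $\xi=1$ near $\supp\rho$.

\smallskip
\emph{Step 1: the region $\xi<1$ is negligible.}
Multiply \eqref{Eq:EL} by $(1-\xi)(h-h_0)$, which vanishes on $\partial\Omega$,
and integrate by parts. We obtain
\begin{multline*}
\int(1-\xi)\,Q\big(\delta\,dh\w d^ch+(h-h_0)W'(h-h_0)\kappa,\ g\big)\\
=\delta\int Q\big(((1-\xi)dh_0+(h-h_0)d\xi)\w d^ch,\ g\big).
\end{multline*}
The right side is $o(1)$ by \eqref{Eq:small} and Lemma \ref{Lem:max}.
Since $W(x)\le xW'(x)$ and $\omega\le g$, it follows that
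\begin{equation}\label{Eq:a}
a(t)=\int\xi\,Q(e(h),\omega)+o(1).
\end{equation}

\smallskip
\emph{Step 2: the Hodge-Riemann estimate.} Put
\[
r=\xi\rho_\delta=\rho+\delta\xi,\qquad\beta=d(r\,d^ch),\qquad s=\xi\,W'(h-h_0).
\]
Then $\beta=\xi\,d(\rho_\delta d^ch)+\delta\,d\xi\w d^ch$.
By \eqref{Eq:EL} and \eqref{Eq:small} we can write
\begin{equation}\label{Eq:dec}
\beta^+=s\kappa+\beta_0+vg,\qquad Q(\beta_0,g)=0,\qquad\|v\|_{L^2}=o(1),
\end{equation}
where $v$ is a function. The forms $d\rho$ and $d\xi$ have disjoint supports.
So Lemma \ref{Lem:HR}(iii) and \eqref{H2} give
\begin{equation}\label{Eq:minus}
\int Q(\beta^-,\beta^-)=\frac12\int Q(dr\w d^cr,\,dh\w d^ch)\le\frac{b(t)}2+o(1).
\end{equation}
Next, by Stokes' theorem,
\begin{align*}
\int s\,Q(\beta,\kappa)&=-\int r\,Q(ds\w d^ch,\kappa)\\
&=\int r\xi\,W''(h-h_0)\,Q\big((dh_0-dh)\w d^ch,\kappa\big)+o(1).
\end{align*}
The term containing $d\xi$ is $o(1)$ because $r\,d\xi=\delta\xi\,d\xi$.
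Pointwise, we have
\[
Q\big((dh_0-dh)\w d^ch,\kappa\big)\le\tfrac14Q(dh_0\w d^ch_0,\kappa).
\]
Since $0\le W''\le1$, inequality \eqref{Eq:h0} gives
\begin{equation}\label{Eq:source}
\int s\,Q(\beta,\kappa)\le\frac\eta2+o(1).
\end{equation}
The form $\beta$ has a compactly supported primitive, so $\int Q(\beta,\beta)=0$.
On the other hand, \eqref{Eq:dec} gives
\[
Q(\beta,\beta)=Q(\beta^-,\beta^-)+Q(\beta_0,\beta_0)+v^2Q(g,g)
+2s\,Q(\beta,\kappa)-s^2Q(\kappa,\kappa).
\]
We integrate, discard the last term, and use \eqref{Eq:minus} and \eqref{Eq:source}.
The result is
\begin{equation}\label{Eq:prim}
-\int Q(\beta_0,\beta_0)\le\frac{b(t)}2+\eta+o(1).
\end{equation}

\smallskip
\emph{Step 3: testing against $\omega$ and $\omega'$.}
Put $\tau=e^{-h}\omega'$. By \eqref{H1} and Lemma \ref{Lem:max},
\[
c^{-1}\omega\le\tau^+\le c\,\omega,\qquad|\tau|_\omega\le c .
\]
We have $d\tau=-dh\w\tau$ and $d\omega=0$. So Stokes' theorem gives
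\[
\int Q(\beta,\tau-\omega)=\int r\,Q(dh\w d^ch,\tau).
\]
Substituting \eqref{Eq:dec}, we find
\begin{equation}\label{Eq:test}
\int r\,Q(dh\w d^ch,\tau)-\int s\,Q(\kappa,\tau-\omega)
=\int Q(\beta_0,\tau^+-\omega)+\int Q(\beta^-,\tau^-)+o(1).
\end{equation}

Where $s>0$ we have $h-h_0>R_1$. Hence $h-f>K+1$, and $\tau^+\le\omega/2$ by \eqref{H1}.
Where $s<0$ we have $\tau^+\ge2\omega$ for the same reason.
Since $|h-h_0|\le c$, this gives
\[
-s\,Q(\kappa,\tau-\omega)\ge\tfrac12|s|\,Q(\kappa,\omega)
\ge c^{-1}\xi\,W(h-h_0)\,Q(\kappa,\omega).
\]
Thus the left side of \eqref{Eq:test} is at least $c^{-1}\int\xi\,Q(e(h),\omega)$.

For the right side, apply Lemma \ref{Lem:HR}(i) with $x=\tau^+$ and with $x=\omega$,
and Lemma \ref{Lem:HR}(ii) with $x=\tau$. By \eqref{H1},
\[
\int Q(\omega,\omega)\le\int Q(\omega,g)\le2tA .
\]
By the Cauchy-Schwarz inequality, the right side of \eqref{Eq:test} is therefore at most
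\[
c\sqrt t\,\Big(-\int Q(\beta_0,\beta_0)+\int Q(\beta^-,\beta^-)\Big)^{1/2}+o(1).
\]
Together with \eqref{Eq:a}, \eqref{Eq:minus} and \eqref{Eq:prim}, this yields
\[
a(t)\le c\sqrt{t\,(b(t)+\eta+o(1))}+o(1).
\]
For small $\delta$ both error terms are at most $\eta$, and $\eta\le\sqrt{t\eta}$.
\end{proof}

\subsection{Choice of the parameter}

\begin{proof}[Proof of Lemma \ref{Lem:step}]
Fix $\delta$ and $c$ as in Lemma \ref{Lem:key}, and put $G(t)=I(t)+\eta t$.
This function is positive and Lipschitz on $[1,T]$.
Almost everywhere we have $G'=b+\eta$, and so
\begin{equation}\label{Eq:ODE}
0\le a=G-tG'\le c\sqrt{tG'}\le c\sqrt G .
\end{equation}
Consequently
\[
\frac d{dt}\sqrt{\frac Gt}=-\frac{G-tG'}{2t^{3/2}\sqrt G}\ge-\frac c{2t^{3/2}} .
\]
We integrate from $1/\eta$ to $T$. Since $G(T)/T\le4\eta$ by \eqref{Eq:IT}, we obtain
\[
\sqrt{\eta\,G(1/\eta)}\le2\sqrt\eta+c\sqrt\eta .
\]
Hence
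\[
\int_1^{1/\eta}tG'(t)\,\frac{dt}t\le G(1/\eta)\le(2+c)^2 .
\]
So there is $t\in[1,1/\eta]$ at which \eqref{Eq:ODE} holds and
$tG'(t)\le(2+c)^2/\log(1/\eta)$. The minimizer $h$ for this value of $t$ satisfies
\[
D_j(h)\le a(t)\le\frac{c\,(2+c)}{\sqrt{\log(1/\eta)}} .
\]
The bound on $h-f$ is Lemma \ref{Lem:max}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:compare}]
By \eqref{H2}, we have $D_{n-1}(f)\le\int\kappa^n\le\eta$.
Start with $h_0=f$ and $R_0=0$, and apply Lemma \ref{Lem:step} successively for
$j=n-2,\dots,0$. After these $n-1$ steps the bound on $|h-f|$ is $(2^{n-1}-1)(K+5)$.
The energy bound at each step depends only on $n,K,A,\eta$, and tends to $0$ with $\eta$.
\end{proof}

\section{Rigidity of homothety ratios}\label{sec:ratio}

\begin{theorem}\label{Thm:ratio}
Let $\gamma$ be an automorphism of a complex manifold $X$, and let $\cP$ be a degenerate
set of continuous psh functions on $X$ with $\gamma^*\cP=\cP$.
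Assume that $\gamma$ preserves a connected component of $X_\cP$.
If $\gamma^*\omega=\lambda\omega$ for a K\"{a}hler form $\omega$ and
$\gamma^*\omega'=\lambda'\omega'$ for a taming form $\omega'$, with constants
$\lambda,\lambda'>0$, then $\lambda=\lambda'$.
\end{theorem}

\begin{proof}
Put $\ell=\log(\lambda'/\lambda)$. Join a point $x$ to $\gamma x$ by a path $L$ in $X_\cP$.
By Lemma \ref{Lem:bump}, there is a finite sum of bumps $q$ with $q>3$ on $L$.
Choose $K_0>0$ such that $e^{-K_0}\omega\le(\omega')^+\le e^{K_0}\omega$ on $\supp q$.
Put $q_i=q\circ\gamma^{-i}$. Then
\begin{equation}\label{Eq:qi}
e^{i\ell-K_0}\omega\le(\omega')^+\le e^{i\ell+K_0}\omega\qquad\text{on }\supp q_i .
\end{equation}

\smallskip
\emph{Step 1: the weight function.}
Fix an integer $N\ge1$, and define
\[
p=\sum_{i=0}^Nq_i,\qquad f=\frac\ell p\sum_{i=0}^Ni\,q_i\quad\text{on }\{p>0\}.
\]
At each point, $f$ is a convex combination of numbers $i\ell$ for which \eqref{Eq:qi}
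holds at that point. Hence
\begin{equation}\label{Eq:f}
e^{-K_0}\omega\le e^{-f}(\omega')^+\le e^{K_0}\omega\qquad\text{on }\{p>0\}.
\end{equation}
Comparing \eqref{Eq:qi} and \eqref{Eq:f}, we also get
\begin{equation}\label{Eq:ends}
|f(x)|\le2K_0,\qquad|f(\gamma^Nx)-N\ell|\le2K_0 .
\end{equation}
Choose an open set $\Omega$ with smooth boundary such that
$\{p\ge2\}\subset\Omega\Subset\{p>1\}$.
Choose a connected open set $\Omega_0\Subset\{p>3\}$ containing the connected set
$L\cup\gamma L\cup\dots\cup\gamma^NL$.

\smallskip
\emph{Step 2: smoothing.}
The bumps which occur in $q_0,\dots,q_N$ involve finitely many functions
$u_1,\dots,u_m\in\cP$ and finitely many relatively compact open sets.
On a neighborhood of the closures of these sets, approximate each $u_k$ by
functions $u_k^\nu$ as in (F1).
Replacing $u_k$ by $u_k^\nu$ in the definitions gives, for large $\nu$,
smooth functions $p^\nu$ and $f^\nu$ on $\overline\Omega$.
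They converge uniformly to $p$ and $f$.

Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,5/2]$ and to $1$ on
$[3,\infty)$. Put $\rho^\nu=\vartheta(p^\nu)^2$.
For large $\nu$, this function has compact support in $\Omega$ and equals $1$ on $\Omega_0$.

Choose $B_0$ with $B_0\ge1+\sum_ke^{u_k^\nu}$ near $\overline\Omega$ for all $\nu$, and put
\[
\kappa_0^\nu=dd^c\sum_ke^{u_k^\nu}+\frac{B_0}\nu\,\omega\ \ge\
\sum_ke^{u_k^\nu}\Big(dd^cu_k^\nu+\frac\omega\nu+du_k^\nu\w d^cu_k^\nu\Big)+\frac\omega\nu .
\]
This is a K\"{a}hler form. A fixed multiple of it dominates all the forms
$\pm dd^cu_k^\nu$ and $du_k^\nu\w d^cu_k^\nu$.
Locally, each of $f^\nu$ and $\vartheta(p^\nu)$ is obtained by substituting
$(u_1^\nu,\dots,u_m^\nu)$ into one of finitely many fixed smooth functions,
and the denominator $p^\nu$ is at least $1/2$.
By the chain rule there is $B>0$, independent of $\nu$, such that
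$\rho^\nu$, $f^\nu$ and $\kappa^\nu=B\kappa_0^\nu$ satisfy \eqref{H2}.

By \eqref{Eq:f} and (F2), condition \eqref{H1} holds for large $\nu$ with $K=K_0+1$
and a constant $A$ independent of $\nu$. Moreover, by (F2) and the degeneracy of $\cP$,
\[
\limsup_{\nu\to\infty}\int_\Omega(\kappa^\nu)^n\le
B^n\int_{\overline\Omega}\Big(dd^c\sum_ke^{u_k}\Big)^n=0 .
\]

\smallskip
\emph{Step 3: conclusion.}
Proposition \ref{Prop:compare} provides functions $h^\nu$ with
\[
|h^\nu-f^\nu|\le R=(2^{n-1}-1)(K_0+6),\qquad
\int_{\Omega_0}dh^\nu\w d^ch^\nu\w\omega^{n-1}\longrightarrow0 .
\]
A subsequence converges weakly in $L^2(\Omega_0)$. The limit has zero differential,
so it is a constant. Thus $f$ stays within distance $R$ of a constant on $\Omega_0$.
By \eqref{Eq:ends},
\[
N|\ell|\le2R+4K_0 .
\]
The constants $A$ and $B$ depend on $N$, but $R$ and $K_0$ do not.
Letting $N\to\infty$ gives $\ell=0$.
\end{proof}

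\section{Arithmeticity of Lee classes}\label{sec:arith}

In this section, $M$ is a compact complex manifold and $X\to M$ is a Galois covering
whose deck group $\Gamma\simeq\Z^r$, $r\ge1$, has a basis $\gamma_1,\dots,\gamma_r$.
The forms on $X$ which are automorphic with a character $\chi\colon\Gamma\to\R_{>0}$
compute the cohomology of a rank one local system on $M$.
We denote this cohomology by $H^\bullet_\chi(M)$.

Choose smooth functions $\varphi_i$ on $X$ with $\gamma_k^*\varphi_i=\varphi_i+\delta_{ik}$.
If $\zeta$ is automorphic with character $\chi$, then
\begin{equation}\label{Eq:twist}
\zeta_{\chi'}=\exp\Big(\sum_i\varphi_i\log\frac{\chi'(\gamma_i)}{\chi(\gamma_i)}\Big)\zeta
\end{equation}
is automorphic with character $\chi'$, and depends smoothly on $\chi'$.

\subsection{Algebraic approximation}

Deformations of the Lee class of a taming form were studied in
\cite[Proposition 4.2]{AD18} under a cohomological vanishing assumption.
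No such assumption is needed in order to reach algebraic characters.

\begin{lemma}\label{Lem:approx}
The character $\chi$ of an automorphic taming form $\omega$ on $X$ is a limit of
characters of automorphic taming forms which take algebraic values.
\end{lemma}

\begin{proof}
Lift a finite good cover of $M$ and a subordinate partition of unity to $X$.
This gives a $\Gamma$-invariant cover with partition of unity $(\psi_a)$.
A \v{C}ech $2$-cochain of this cover which is automorphic with character $\chi'$ is
determined by a vector $z\in\R^m$, namely its values on representatives of the
finitely many orbits of $2$-simplices.
The cocycle condition is a finite system of polynomial equations with integer
coefficients in $z$ and the $\chi'(\gamma_i)^{\pm1}$.
To each solution we attach the closed automorphic form
\[
E(\chi',z)=\sum_{a,b,c}z_{abc}\,\psi_a\,d\psi_b\w d\psi_c .
\]
It depends continuously on $(\chi',z)$.
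Up to sign, $E$ induces the \v{C}ech-de Rham isomorphism for the local system
\cite[\S\S8--9]{BoTu82}. So
\[
\omega=E(\chi,z)+d\zeta
\]
for a solution $(\chi,z)$ and a $1$-form $\zeta$ which is automorphic with character $\chi$.

The real algebraic numbers form a real closed field. By the Tarski-Seidenberg principle
\cite[Chapter 5]{BCR98}, an open box with rational vertices which contains a real
solution also contains a real algebraic one.
Hence there are algebraic solutions $(\chi_\nu,z_\nu)\to(\chi,z)$. The closed forms
\[
E(\chi_\nu,z_\nu)+d(\zeta_{\chi_\nu})
\]
are automorphic with character $\chi_\nu$ and converge to $\omega$ locally uniformly.
Since $M$ is compact, they are taming forms for large $\nu$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{Thm:arith}
Let $\omega$ be a K\"{a}hler form on $X$ which is automorphic with character $\chi$.
Let $\cP$ be a $\Gamma$-invariant degenerate set of continuous psh functions on $X$.
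\begin{itemize}
\item[(i)] If $\gamma\in\Gamma$ preserves a connected component of $X_\cP$,
then $\chi(\gamma)$ is algebraic.
\item[(ii)] If $X_\cP$ is non-empty and connected, then all values of $\chi$ are
algebraic, and every automorphic taming form on $X$ has character $\chi$.
\item[(iii)] If, in addition to the assumption in {\rm(ii)}, $H_1(X,\Z)$ and $H_2(X,\Z)$
are finitely generated, then all values of $\chi$ are algebraic units.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma$ be as in (i). By Theorem \ref{Thm:ratio}, the character $\chi'$ of any
automorphic taming form satisfies $\chi'(\gamma)=\chi(\gamma)$.
By Lemma \ref{Lem:approx}, some such $\chi'$ takes algebraic values.
This proves (i). Under the assumption in (ii), the argument applies to every
$\gamma\in\Gamma$, which proves (ii).

For (iii), suppose that $\chi$ is not a joint eigenvalue of $\Gamma$ on any of the
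finite-dimensional spaces $H^q(X,\C)$ with $q\le2$. Then
\[
H^p(\Gamma,H^q(X,\R)\otimes\chi^{-1})=0\qquad(p\ge0,\ q\le2).
\]
The Cartan-Leray spectral sequence gives $H^2_\chi(M)=0$.
So $\omega=d\zeta$ with $\zeta$ automorphic with character $\chi$.
By \eqref{Eq:twist}, $d(\zeta_{\chi'})$ is a taming form for every $\chi'$ near $\chi$,
which contradicts (ii).
Thus each $\chi(\gamma)$ is an eigenvalue of an automorphism of the lattice
$H^q(X,\Z)/\mathrm{torsion}$ for some $q\le2$. It is therefore an algebraic unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
If (i) fails, then the set of all continuous psh functions on $X$ is degenerate,
and Theorem \ref{Thm:arith}(ii) gives (ii).
The argument for Theorem \ref{Thm:arith}(iii) uses only the uniqueness of $\chi$,
so it gives the last assertion. The values of $\chi$ lie in one number field because
$\Gamma$ is finitely generated.
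\end{proof}

\begin{corollary}\label{Cor:semipositive}
Let $\alpha_1,\dots,\alpha_r$ be closed real $1$-forms on $M$ whose classes are a basis of a
rational subspace $V\subset H^1(M,\R)$. Put
$\omega_0=\sum_i(d\alpha_i^c+\alpha_i\w\alpha_i^c)$.
If $d\alpha_i^c\ge0$ for all $i$ and $\int_M\omega_0^n=0$, then $V$ contains at most one
Lee class of an LCK metric, and its periods are logarithms of algebraic numbers.
\end{corollary}

\begin{proof}
Let $X\to M$ be the free abelian covering whose deck group satisfies $\Hom(\Gamma,\R)=V$.
On $X$ we have $\alpha_i=du_i$ with $u_i$ psh.
The map $(u_1,\dots,u_r)$ is equivariant for an embedding of $\Gamma$ as a lattice of
translations of $\R^r$. Since $M$ is compact, this map is proper.
So the $\Gamma$-invariant set
\[
\cP=\{u_i+c\mid1\le i\le r,\ c\in\R\}
\]
has $X_\cP=X$. We have $\omega_0\ge0$, and hence $\omega_0^n=0$ pointwise.
Each $dd^ce^{u_i+c}$ is locally bounded by a multiple of $\omega_0$, so $\cP$ is degenerate.
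Now apply Theorem \ref{Thm:arith}(ii).
\end{proof}

\begin{corollary}\label{Cor:OT}
Let $F\colon M\to Y$ be a holomorphic map from a compact complex manifold to an OT
manifold of any type. Then $F^*H^1(Y,\R)$ contains at most one Lee class of an LCK metric
on $M$, and its periods are logarithms of algebraic numbers.
\end{corollary}

\begin{proof}
In the notation of Example \ref{Ex:OT}, the forms $-d\log\Im w_i$ descend to $Y$, and
their classes span $H^1(Y,\R)$ because $b_1(Y)=s$ \cite{OT05}.
Among their pull-backs choose $\alpha_1,\dots,\alpha_r$ representing a basis of the
rational subspace $F^*H^1(Y,\R)$. There is nothing to prove if $r=0$.
Since $\Im w_i$ is pluriharmonic, we have $d\alpha_i^c=\alpha_i\w\alpha_i^c\ge0$.
Hence $\omega_0=2\sum_id\alpha_i^c$ is exact, and $\int_M\omega_0^n=0$.
\end{proof}

\begin{remark}
When $F$ is the identity, Corollary \ref{Cor:OT} recovers the uniqueness theorem of
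\cite{IO19} without computing twisted cohomology.
It also yields the algebraicity of the ratios from the psh functions
$-\log\Im w_i$ alone, without appeal to the number field that defines $Y$.
\end{remark}

\end{document}
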